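# Thompson sampling: arm-pull dynamics for all gaps and a sharp starvation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For generalized Gaussian Thompson sampling with fixed arm means, Han (2026) states that suboptimal arms have asymptotically deterministic pull counts, and that the shares of tied optimal arms converge to the invariant law of a stochastic differential equation (SDE).

We determine the dynamics for arbitrary bounded means, which may vary with the horizon $T$. Arms with gaps $O(T^{-1/2})$ follow, as processes, the solution of a singular SDE, which we prove to be unique in law. Every other arm has an explicit deterministic pull count, equal to $2\sigma^2\Delta^{-2}\log(T\Delta^2/\sigma^2)$ for the standard algorithm. The noise needs only a finite variance.

These results hold under an integral test on the sampling distribution, and the test is sharp. When it fails, one of the tied optimal arms takes almost every pull. This identifies exactly when the fixed-mean theorem is true. As an application, we construct confidence sets whose coverage is asymptotically exact uniformly over bounded means and which need no knowledge of the optimal arms.

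## 1. Introduction

### 1.1. Motivating questions

In a $K$-armed bandit, pulling arm $A_t$ at round $t\in[T]$ yields the reward
$$R_t=\mu_{A_t}+\sigma\xi_t .$$
Let $\Delta_a=\max_b\mu_b-\mu_a$ be the gap of arm $a$, and let $\mathcal A_0=\{a:\Delta_a=0\}$. Write $n_{a;t}$ and $\hat\mu_{a;t}$ for the pull count and empirical mean of arm $a$ after $t$ rounds. We study the algorithm of [Han26]:
$$A_t\in\operatorname*{arg\,max}_{a\in[K]}\Big\{\frac{\sum_{s<t}\mathbf 1_{A_s=a}R_s}{n_{a;t-1}+1}+\frac{\sigma Z_{a;t}}{\sqrt{n_{a;t-1}+1}}\Big\}.\tag{1.1}$$
The $Z_{a;t}$ are i.i.d. copies of a variable $\mathsf Z$, independent of the noise. Let $\Phi$ be the distribution function of $\mathsf Z$ and $\bar\Phi=1-\Phi$. Standard Gaussian Thompson sampling is the case $\mathsf Z\sim\mathcal N(0,1)$.

Existing limit theory falls into two groups.

- *Fixed means.* Fan and Glynn [FG22] treat a unique optimal arm. Han [Han26], the closest work to ours, allows exact ties. The papers [HPK25, YZ26] modify the algorithm so that tied arms receive equal shares.
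- *Gaps of order $T^{-1/2}$.* The diffusion limits in [KW24, FG25] use Lipschitz sampling probabilities. For Thompson sampling this requires a prior concentrated at scale $T^{-1/2}$ or a warm start of $\varepsilon T$ rounds. For general non-Lipschitz rules, [KW24, Section 3.2] obtains subsequential limits of suitably smoothed approximations.

Neither group describes (1.1) across the transition from tied to separated arms.

**Question 1.** Is there a limit theorem for (1.1) that covers all configurations of gaps?

The obstacle lies in the first $o(T)$ rounds. An optimal arm with unlucky early rewards might not recover before time $T$. We call this *starvation*.

**Question 2.** For which sampling distributions does every optimal arm keep a positive share of the pulls?

### 1.2. Precise arm-pull dynamics

Both answers are governed by
$$\mathcal I=\int_0^\infty x^2e^{-x^2/2}\log\frac1{\bar\Phi(x)}\,dx .\tag{1.2}$$
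This integral is finite for Gaussian $\mathsf Z$. Let the means be bounded, and suppose $\sqrt T\Delta_a/\sigma\to\delta_a\in[0,\infty]$ for each $a$. Every bounded sequence of means has a subsequence of this form.

- (*Distant arms.*) If $\mathcal I<\infty$ and $\delta_a=\infty$, Theorem 2.1 gives, in probability,
$$n_{a;T}\sim\frac{\sigma^2}{\Delta_a^2}\Big[\bar\Phi^-\Big(\frac{\sigma^2}{T\Delta_a^2}\Big)\Big]^2 .$$
- (*Competing arms.*) If $\mathcal I<\infty$, Theorem 2.4 gives a functional limit for the arms with $\delta_a<\infty$. The terminal law is an explicit exponential tilt of the invariant law of Han's SDE.
- (*Sharpness.*) If $\mathcal I=\infty$ and the means are fixed, Theorem 2.5 shows that one uniformly random optimal arm receives $T-o_{\mathbf P}(T)$ pulls.

The optimal-arm theorem [Han26, Theorem 2.7] concerns fixed means and the terminal time, and it is stated without a condition on $\mathcal I$. Our results show that, with at least two optimal arms, it is true if and only if $\mathcal I<\infty$.

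### 1.3. Adaptive inference

The confidence intervals of [Han26] take $\mathcal A_0$ as an input and are justified for each fixed $\mu$. Data cannot consistently distinguish a tie from a gap of order $T^{-1/2}$, so a guarantee that is uniform in $\mu$ is needed.

Theorem 3.1 gives a uniform approximation to the joint law of the normalized empirical means. Corollary 3.2 turns it into confidence sets that do not use $\mathcal A_0$. We neither reweight the observations, as in [HHZ+21], nor change the algorithm, as in [HPK25, YZ26].

### 1.4. Proof techniques

We bound the time an arm needs to collect $n$ pulls by the odds comparison of Agrawal and Goyal [AG17]. This is close in spirit to the inverse process of [Han26]. The Brownian limit of this bound has infinite mean even for Gaussian sampling, so we control it in probability. The blocking argument behind the Kolmogorov–Erdős test [Erd42] then produces (1.2).

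For uniqueness in the singular SDE we use the logarithmic time change of [Han26]. We show that every solution is tight as logarithmic time tends to $-\infty$, and that the dynamics contract total variation on compact sets. The contraction uses coupling by change of measure [ATW06, GW12] and needs only one derivative of $\Phi$.

For sharpness we show that, of any two optimal arms, the one that lags at some early scale meets a run of bad rewards from which it cannot recover in time.

No result of [Han26] is used as an input.

### 1.5. Organization

Sections 2 and 3 state the results. Sections 4 and 5 derive the theorems of Section 2 from intermediate estimates, which are proved in Sections 6 and 7. Section 8 proves Theorem 3.1.

### 1.6. Notation

We write $\bar\Phi^-(u)=\inf\{x:\bar\Phi(x)\le u\}$, and $\rightsquigarrow$ for weak convergence. Processes are viewed in the Skorokhod space on $[0,1]$. The $e_a$ are the coordinate vectors, $|\cdot|$ is the Euclidean norm, and products of vectors are coordinatewise. Total variation distance $d_{\rm TV}$ takes values in $[0,1]$.

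Throughout, $\|\mu\|_\infty\le M$ for a fixed $M>0$, and limits may be taken along a subsequence of horizons. Constants $C$ depend only on $K,M,\sigma$ and the laws of $\xi_1$ and $\mathsf Z$. Further dependence is shown by a subscript.

## 2. Precise arm-pull dynamics

### 2.1. Assumptions

The following are the assumptions of [Han26]. They are in force throughout.

**Assumption A.** The $\xi_t$ are i.i.d. with $\mathbb E\xi_1=0$ and $\mathbb E\xi_1^2=1$.

**Assumption B.**

- (B1) $0<\Phi<1$, and $\Phi$ has a bounded continuous derivative.
- (B2) As $z\to\infty$, $z^q\,\mathbb P(|\mathsf Z|>z)\to0$ for every $q>0$, and $z^2\bar\Phi(cz)/\bar\Phi(z)\to0$ for every $c>1$.

### 2.2. Distant arms

**Theorem 2.1.** *Suppose $T\Delta_a^2\to\infty$, and that either $\mathcal I<\infty$ or $\liminf_T\Delta_a>0$. Then*
$$\frac{n_{a;T}}{n^*_{a;T}}\xrightarrow{\mathbb P}1,\qquad n^*_{a;T}=\frac{\sigma^2}{\Delta_a^2}\Big[\bar\Phi^-\Big(\frac{\sigma^2}{T\Delta_a^2}\Big)\Big]^2 .$$

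By Assumption B, $n^*_{a;T}\to\infty$ and $n^*_{a;T}=o(T)$. For fixed gaps the theorem recovers [Han26, Theorem 2.1]. For shrinking gaps the answer differs. With Gaussian sampling and $\Delta_a=T^{-\gamma}$, $0<\gamma<1/2$, the count is asymptotically $1-2\gamma$ times the fixed-gap expression $2\sigma^2\Delta_a^{-2}\log T$.

### 2.3. Competing arms

For $m\ge1$, $r\in(0,\infty)^m$ and $y\in\mathbb R^m$, let
$$p_a(r,y)=\mathbb E\prod_{b\ne a}\Phi\Big(\sqrt{r_b}\Big(\frac{y_a}{r_a}-\frac{y_b}{r_b}+\frac{\mathsf Z}{\sqrt{r_a}}\Big)\Big).\tag{2.1}$$
This is the probability that $a$ maximizes $y_b/r_b+\mathsf Z_b/\sqrt{r_b}$ over $b$, for independent copies $\mathsf Z_b$ of $\mathsf Z$. The $p_a$ are positive and sum to one. They are $C^1$ by (B1) and $\mathbb E|\mathsf Z|<\infty$. They satisfy $p(cr,\sqrt c\,y)=p(r,y)$ for $c>0$.

**Definition 2.2.** Let $\delta\in[0,\infty)^m$ with $\min_a\delta_a=0$. A *solution* of
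$$dr_a=p_a(r,\xi-\delta r)\,dz,\qquad d\xi_a=\sqrt{p_a(r,\xi-\delta r)}\,dB_a,\qquad r(0)=\xi(0)=0,\tag{2.2}$$
is a continuous adapted process on $[0,1]$ that satisfies (2.2) and has $r_a(z)>0$ for all $a$ and $z>0$. It may be defined on any filtered probability space carrying an $m$-dimensional Brownian motion $B$.

When $\delta=0$, the process $Y(t)=(u(t),w(t))=(e^{-t}r(e^t),e^{-t/2}\xi(e^t))$ solves Han's equation
$$du_a=(p_a(u,w)-u_a)\,dt,\qquad dw_a=-\tfrac12w_a\,dt+\sqrt{p_a(u,w)}\,dB_a,\tag{2.3}$$
with a new Brownian motion. Its state space is
$$\mathsf E=\Big\{u\in(0,1]^m:\sum_au_a=1\Big\}\times\mathbb R^m .$$
The coefficients of (2.3) are locally Lipschitz with linear growth, and $u_a(t)\ge e^{-t}u_a(0)$. So (2.3) has a pathwise unique global solution from each point of $\mathsf E$. Let $P_t$ be its transition kernel.

**Proposition 2.3.** *Suppose $\mathcal I<\infty$. Then (2.2) has a solution, and its law is unique. The kernels $(P_t)$ have a unique invariant probability measure $\nu_m^*$. The law of $(r(1),\xi(1)-\delta r(1))$ is*
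$$\exp\Big(-\sum_a\delta_aw_a-\frac12\sum_a\delta_a^2u_a\Big)\,\nu_m^*(du,dw).\tag{2.4}$$

For $z\in[0,1]$, define
$$r_{a;T}(z)=\frac{n_{a;\lfloor zT\rfloor}}T,\qquad \xi_{a;T}(z)=\frac1{\sqrt T}\sum_{t\le zT}\mathbf 1_{A_t=a}\xi_t,\qquad V_{a;T}(\mu)=\frac{\sqrt{n_{a;T}}\,(\hat\mu_{a;T}-\mu_a)}\sigma ,$$
with $V_{a;T}=0$ if $n_{a;T}=0$.

**Theorem 2.4.** *Suppose $\mathcal I<\infty$ and $\sqrt T\Delta/\sigma\to\delta\in[0,\infty]^K$. Let $\mathcal A=\{a:\delta_a<\infty\}$. Then*
$$\big((r_{a;T},\xi_{a;T})_{a\in\mathcal A},\ (V_{a;T}(\mu))_{a\notin\mathcal A}\big)\rightsquigarrow\big((r,\xi),\,G\big),$$
*where $(r,\xi)$ solves (2.2) with parameter $(\delta_a)_{a\in\mathcal A}$, and $G$ is an independent standard Gaussian vector.*

With Gaussian noise, (2.4) is what Le Cam's third lemma predicts from the tied case. The theorem also covers noise laws, such as discrete ones, for which contiguity fails.

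### 2.4. Sharpness of the integral test

**Theorem 2.5.** *Suppose $\mathcal I=\infty$ and $\mu$ is fixed. Then*
$$(r_{a;T},\xi_{a;T})_{a\in\mathcal A_0}\rightsquigarrow\big(z\,e_J,\ B(z)\,e_J\big)_{z\in[0,1]},$$
*where $J$ is uniform on $\mathcal A_0$ and $B$ is an independent real Brownian motion.*

Theorems 2.4 and 2.5 give the fixed-mean limit for every law allowed by Assumption B. Both cases occur. The density proportional to $\exp(-e^{\beta x^2})$ satisfies Assumption B for every $\beta>0$, and it has $\mathcal I<\infty$ exactly when $\beta<1/2$.

**Remark 1.** For $|\mathcal A_0|\ge2$, the terminal value of the limit in Theorem 2.5 lies outside $\mathsf E$, contrary to [Han26, Theorem 2.7]. The step that fails is the assertion $r_a(\varepsilon)>0$ in the proof of [Han26, Proposition 5.3]. Lemma 5.1 below proves that assertion when $\mathcal I<\infty$.

**Remark 2.** If $\mathcal I<\infty$, monotonicity of $\bar\Phi$ gives $-\log\bar\Phi(x)\le e^{x^2/2}$ for large $x$. Hence $[\bar\Phi^-(1/T)]^2\ge2\log\log T$ for large $T$. So any scheme that pulls suboptimal arms $o_{\mathbf P}(\log\log T)$ times, such as the slowest ones in [Han26, Corollary 2.2], starves all but one optimal arm.

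## 3. Application to adaptive inference

### 3.1. Limit distribution of normalized empirical means

Let $\mathcal D=\{\delta\in[0,\infty]^K:\min_a\delta_a=0\}$, which is compact, and let $\delta_T(\mu)=\sqrt T\Delta(\mu)/\sigma$. For $\delta\in\mathcal D$, let $\mathscr N_\delta$ be the law of the vector with coordinates $\xi_a(1)/\sqrt{r_a(1)}$ for $a\in\mathcal A$ and $G_a$ for $a\notin\mathcal A$, in the notation of Theorem 2.4.

**Theorem 3.1.** *Suppose $\mathcal I<\infty$. The map $\delta\mapsto\mathscr N_\delta$ is weakly continuous on $\mathcal D$, and each $\mathscr N_\delta$ has atomless marginals. With $H$ ranging over rectangles in $\mathbb R^K$,*
$$\sup_{\|\mu\|_\infty\le M}\ \sup_H\big|\mathbb P_\mu(V_T(\mu)\in H)-\mathscr N_{\delta_T(\mu)}(H)\big|\to0 .$$

### 3.2. Inference for the arm means

Fix $\alpha\in(0,1)$. Let $q(\delta)$ be the $(1-\alpha)$-quantile of $\|V\|_\infty$ for $V\sim\mathscr N_\delta$. Let $z_-$ be the infimum of the $\alpha/2$-quantiles of all marginals of all $\mathscr N_\delta$, and $z_+$ the supremum of their $(1-\alpha/2)$-quantiles. By continuity and compactness, $z_\pm$ are finite. They depend only on $K$, $\alpha$ and $\Phi$. Set
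$$\mathsf C_T=\{\mu'\in\mathbb R^K:\|V_T(\mu')\|_\infty\le q(\delta_T(\mu'))\},\qquad \mathsf{CI}_a=\Big[\hat\mu_{a;T}-\frac{\sigma z_+}{\sqrt{n_{a;T}}},\ \hat\mu_{a;T}-\frac{\sigma z_-}{\sqrt{n_{a;T}}}\Big],$$
with $\mathsf{CI}_a=\mathbb R$ if $n_{a;T}=0$. Theorem 3.1 immediately gives the following.

**Corollary 3.2.** *If $\mathcal I<\infty$, then*
$$\sup_{\|\mu\|_\infty\le M}\big|\mathbb P_\mu(\mu\in\mathsf C_T)-(1-\alpha)\big|\to0,\qquad \liminf_{T}\inf_{\|\mu\|_\infty\le M}\mathbb P_\mu(\mu_a\in\mathsf{CI}_a)\ge1-\alpha .$$

By (2.4), all critical values are determined by the $K$ laws $\nu_1^*,\dots,\nu_K^*$.

## 4. Proof outline for Theorem 2.1

### 4.1. Some further notation

By rescaling we take $\sigma=1$ in all proofs. We let the $i$-th pull of arm $a$ return $\mu_a+\xi_{a;i}$, where the $\xi_{a;i}$ are i.i.d. copies of $\xi_1$. This does not change the law of the experiment. We call $(\xi_{a;i})_{i\ge1}$ the *stack* of arm $a$, and write $\mathbb P^\xi,\mathbb E^\xi$ for conditioning on all stacks.

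For integers $k\ge1$, put
$$N_{a;t}=n_{a;t}+1,\qquad S_a(k)=-\mu_a+\sum_{i<k}\xi_{a;i},\qquad X_a(k)=S_a(k)/\sqrt k .$$
After subtracting $\max_b\mu_b$, the index in (1.1) becomes
$$\theta_{a;t}=-\Delta_a+\frac{X_a(N_{a;t-1})+Z_{a;t}}{\sqrt{N_{a;t-1}}}.$$
Let $\theta_t^*=\max_a\theta_{a;t}$. Doob's inequality, and its sum over dyadic blocks, give for all $n,y>0$
$$\mathbb P\Big(\max_{n\le k\le2n}|X_a(k)|>y\Big)\le\frac C{y^2},\qquad \mathbb P\Big(\sup_{k\ge n}\frac{|S_a(k)|}k>y\Big)\le\frac C{ny^2}.\tag{4.1}$$

### 4.2. Counting rounds with a low index

The first lemma is a form of the comparison in [AG17].

**Lemma 4.1.** *For every arm $a$, level $h\in\mathbb R$ and set $I\subset\mathbb N$,*
$$\mathbb E^\xi\,\#\{t\le T:\theta_t^*\le h,\ N_{a;t-1}\in I\}\le\sum_{k\in I}\frac{\Phi}{\bar\Phi}\big(\sqrt k(h+\Delta_a)-X_a(k)\big).$$

**Lemma 4.2.** *For $y>0$, with probability at least $1-C/y^2$, at least $T/2$ rounds satisfy $\theta_t^*\le y/\sqrt T$.*

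Let $\psi(x)=(x\vee1)e^{-(x\vee1)^2/2}$. This function is nonincreasing and Lipschitz.

**Lemma 4.3.**

1. *For any $\rho\in(0,1)$, $\sum_{\ell\ge1}\psi(\bar\Phi^-(\rho^\ell))<\infty$ if and only if $\mathcal I<\infty$.*
2. *There is a summable sequence $(\epsilon_j)$, not depending on $\mu$, such that for all $j\ge0$ and $x\in\mathbb R$,*
$$\mathbb P\Big(\max_{2^j\le k<2^{j+1}}(-X_a(k))>x\Big)\le C\psi(x)+\epsilon_j .$$

With $W$ a standard Brownian motion, define
$$\Sigma_a(n)=\sum_{1\le k\le n}\frac1{\bar\Phi(\sqrt{k/n}-X_a(k))},\qquad \Sigma_\infty=\int_0^1\frac{ds}{\bar\Phi(\sqrt s-W(s)/\sqrt s)}.$$

**Proposition 4.4.** *If $\mathcal I<\infty$, then the variables $\Sigma_a(n)/n$ are tight over $n>0$ and $\|\mu\|_\infty\le M$, and $\Sigma_\infty<\infty$ almost surely.*

For bounded $n$, tightness of $\Sigma_a(n)/n$ is immediate and needs no condition on $\mathcal I$.

### 4.3. Proof of Theorem 2.1

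Write $\Delta=\Delta_a$, $x=\bar\Phi^-(1/(T\Delta^2))$ and $n^*=x^2/\Delta^2$. Then $x\to\infty$ and $T\bar\Phi(x)=\Delta^{-2}=o(n^*)$. Under either hypothesis, $\Sigma_b(\lambda\Delta^{-2})=O_{\mathbf P}(\Delta^{-2})$ for every arm $b$ and fixed $\lambda>0$. Fix $\varepsilon\in(0,1/4)$.

(*Lower bound.*) Let $n=(1-3\varepsilon)^2n^*$ and $n_0=(2\Delta)^{-2}$. Apply Lemma 4.1 to arm $a$ with $h=\varepsilon\Delta$ and $I=\{k\le n\}$. The terms with $k\le n_0$ contribute at most $\Sigma_a(n_0)=o_{\mathbf P}(T)$.

The range $(n_0,n]$ is covered by $O(\log x)$ dyadic blocks. By (4.1), with probability tending to one, $|X_a(k)|\le\varepsilon x$ on this range. The remaining terms then contribute at most
$$\frac{n^*}{\bar\Phi((1-\varepsilon)x)}=T\,\frac{x^2\bar\Phi(x)}{\bar\Phi((1-\varepsilon)x)}=o(T),$$
by (B2). So only $o_{\mathbf P}(T)$ rounds have both $\theta_t^*\le h$ and $N_{a;t-1}\le n$. Since $h\sqrt T\to\infty$, Lemma 4.2 gives $\mathbb P(N_{a;T}\le n)\to0$.

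(*Upper bound.*) Let $o$ be an optimal arm. By (4.1), with probability at least $1-C/(\lambda\varepsilon^2)$, we have $|S_o(k)|/k\le\varepsilon\Delta/2$ for all $k\ge\lambda\Delta^{-2}$. On this event, Lemma 4.1 for arm $o$ gives
$$\mathbb E^\xi\,\#\{t\le T:\theta_t^*\le-\varepsilon\Delta\}\le\Sigma_o(\lambda\Delta^{-2})+\frac1{\bar\Phi(0)}\sum_{k\ge1}\Phi(-\varepsilon\Delta\sqrt k/2).$$
The last sum is at most $4\mathbb E\mathsf Z^2/(\varepsilon\Delta)^2$. As $\lambda$ is arbitrary, $O_{\mathbf P}(\Delta^{-2})$ rounds have $\theta_t^*\le-\varepsilon\Delta$.

Now let $n=n^*/(1-2\varepsilon)^2$. By (4.1), with probability tending to one, $|S_a(k)|/k\le\varepsilon\Delta$ for all $k\ge n$. In that case, a pull of $a$ with $N_{a;t-1}\ge n$ and $\theta_t^*>-\varepsilon\Delta$ requires $Z_{a;t}>x$. The expected number of rounds with $Z_{a;t}>x$ is $\Delta^{-2}$. Hence $N_{a;T}\le n+o_{\mathbf P}(n^*)$. Let $\varepsilon\downarrow0$. ∎

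## 5. Proof outline for Theorems 2.4 and 2.5

### 5.1. Absence of starvation and subsequential limits

**Lemma 5.1.** *Suppose $\mathcal I<\infty$.*

1. *If $\sqrt T\Delta_a$ is bounded, then $\lim_{\varepsilon\downarrow0}\limsup_T\mathbb P(N_{a;T}\le\varepsilon T)=0$.*
2. *As $\varepsilon\downarrow0$, $\mathbb P(r_a(1)\le\varepsilon)\to0$ uniformly over all solutions of (2.2) with $\delta=0$.*

**Proposition 5.2.** *Consider the setting of Theorem 2.4, or that of Theorem 2.5 with $\mathcal A=\mathcal A_0$. The sequence displayed in Theorem 2.4 is tight. Every subsequential limit $((r,\xi),G)$ has the following properties, in the filtration generated by $G$ and the paths.*

1. *$G$ is standard Gaussian, and $(r,\xi)$ is continuous and starts at $0$.*
2. *Each $r_a$ is nondecreasing, $\sum_ar_a(z)=z$, and the $\xi_a$ are martingales with $\langle\xi_a,\xi_b\rangle=\mathbf 1_{a=b}\,r_a$.*
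3. *If $\mathcal I<\infty$, then $(r,\xi)$ solves (2.2).*

### 5.2. Uniqueness: proof of Proposition 2.3

**Proposition 5.3.** *Let $m\ge2$. For each compact $\mathsf K\subset\mathsf E$ there are $t_{\mathsf K},\kappa>0$ such that*
$$d_{\rm TV}\big(P_{t_{\mathsf K}}(x,\cdot),P_{t_{\mathsf K}}(x',\cdot)\big)\le1-\kappa\qquad\text{for all }x,x'\in\mathsf K .$$

*Proof of Proposition 2.3.* If $m=1$, then $r(z)=z$, $\xi$ is a Brownian motion, and $w$ is an Ornstein–Uhlenbeck process, so all claims are standard. Let $m\ge2$. Existence follows from Proposition 5.2 with $K=m$ and $\mu=-\delta/\sqrt T$.

**Step 1.** Call a family $(\nu_t)_{t\le0}$ of probability measures on $\mathsf E$ an *entrance law* if $\nu_sP_{t-s}=\nu_t$ for $s\le t\le0$. We show that there is at most one tight entrance law.

Take two, and let $d(t)=d_{\rm TV}(\nu_t,\nu_t')$, which is nonincreasing in $t$. Suppose $d(t_*)=d_*>0$. Choose a compact $\mathsf K$ of mass at least $1-d_*/2$ under every $\nu_t$ and $\nu'_t$.

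For $t\le t_*$, the measures $(\nu_t-\nu_t')^\pm$ have mass at least $d_*$, and they are dominated by $\nu_t$ and $\nu'_t$ respectively. So each gives $\mathsf K$ mass at least $d_*/2$. Applying Proposition 5.3 to these portions gives
$$d(t+t_{\mathsf K})\le d(t)-\kappa d_*/2\qquad\text{for } t\le t_*-t_{\mathsf K}.$$
Iterating from a sufficiently negative time contradicts $0\le d\le1$.

**Step 2.** Let $(r,\xi)$ solve (2.2) with $\delta=0$. By well-posedness of (2.3), the time-changed process $Y$ is Markov with kernels $P_t$. Its marginals $\nu_t$ therefore form an entrance law.

For $c\in(0,1]$, the process $(r(c\,\cdot)/c,\ \xi(c\,\cdot)/\sqrt c)$ is again a solution, and its terminal value is $Y(\log c)$. Lemma 5.1(2) and $\mathbb E|w(t)|^2=1$ thus show that $(\nu_t)$ is tight in $\mathsf E$.

By Step 1, all solutions have the same $(\nu_t)$, and hence the same law. Applied to the rescaled solutions, this gives $\nu_t=\nu_0$ for all $t\le0$. So $\nu_m^*=\nu_0$ is invariant. Any invariant probability measure is a constant tight entrance law, so it equals $\nu_m^*$.

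**Step 3.** For general $\delta$, put $y=\xi-\delta r$ and
$$\frac{d\mathbb Q}{d\mathbb P}=\exp\Big(\sum_a\delta_a\xi_a(1)-\frac12\sum_a\delta_a^2r_a(1)\Big).$$
Novikov's condition holds because $r_a\le1$. By Girsanov's theorem, under $\mathbb Q$ the pair $(r,y)$ solves (2.2) with parameter $0$, so its law is fixed by Step 2. Finally,
$$\frac{d\mathbb P}{d\mathbb Q}=\exp\Big(-\sum_a\delta_ay_a(1)-\frac12\sum_a\delta_a^2r_a(1)\Big).$$
This gives uniqueness under $\mathbb P$ and formula (2.4). ∎

### 5.3. Proof of Theorem 2.4

Take a subsequential limit. By Propositions 5.2 and 2.3, $(r,\xi)$ has the stated law. Since $G$ is measurable at time $0$, $(r,\xi)$ remains a solution after conditioning on any event in $\sigma(G)$ of positive probability. By uniqueness its law is unchanged by this conditioning, so it is independent of $G$. ∎

### 5.4. Traps: proof of Theorem 2.5

Fix distinct optimal arms $a,b$ and a number $\lambda\ge1$. Put
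$$x_\ell=\bar\Phi^-(50^{-\ell}),\qquad k_\ell=25^{-\ell}T,\qquad d_\ell=k_\ell/x_\ell^2,\qquad k'_\ell=\lceil\lambda d_\ell\rceil .$$
Then $x_\ell\uparrow\infty$, and $2^{-\ell}x_\ell^2\to0$ by (B2). We use only those $\ell$ with $x_\ell\ge\sqrt{2\lambda+2}$, and we take $T$ large enough that $2\le k'_\ell\le k_\ell$.

For $c\in\{a,b\}$, the *trap* $\mathcal T_{c,\ell}$ is the event that, for some $s\in[k_\ell,2k_\ell]$,
$$S_c(i)-S_c(k'_\ell)\le-(x_\ell+2\lambda/x_\ell)\sqrt i\qquad\text{for all integers }i\in[s,s+d_\ell].$$
Let $\pi_\ell=\mathbb P(\mathcal T_{a,\ell})=\mathbb P(\mathcal T_{b,\ell})$.

At the first time $t\le T$ when one of $N_{a;t},N_{b;t}$ equals $k'_\ell$, call the other arm *lagging* and denote it by $c_\ell$. If there is no such time, set $c_\ell=a$. Define
$$E_\ell=\mathcal T_{c_\ell,\ell},\qquad F_\ell=E_\ell\cap\{N_{c_\ell;T}>3k_\ell\}.$$
Thus $E_\ell$ says that the stack of the lagging arm contains a trap, and $F_\ell$ says that the arm nevertheless gets past it.

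**Lemma 5.4.** *Fix $L\le L'$. For all large $T$ and all $\ell\in[L,L']$, we have $\mathbb P(E_\ell)=\pi_\ell\ge\psi(x_\ell)/C_\lambda$. Moreover,*
$$\operatorname{Var}\Big(\sum_{\ell=L}^{L'}\mathbf 1_{E_\ell}\Big)\le C_\lambda\sum_{\ell=L}^{L'}\pi_\ell .$$

**Lemma 5.5.** *There is $L(\lambda)$ such that, for each fixed $\ell\ge L(\lambda)$ and all large $T$, $\mathbb P(F_\ell)\le C\pi_\ell/\lambda$.*

*Proof of Theorem 2.5.* Given $\varepsilon>0$, take $L\ge L(\lambda)$ with $3\cdot25^{-L}<\varepsilon$. Let $\Lambda=\sum_{\ell=L}^{L'}\pi_\ell$. If $n_{a;T}\wedge n_{b;T}\ge\varepsilon T$, then every $E_\ell$ with $\ell\in[L,L']$ that occurs is accompanied by $F_\ell$. So either $\sum\mathbf 1_{E_\ell}\le\Lambda/2$ or $\sum\mathbf 1_{F_\ell}\ge\Lambda/2$. The inequalities of Chebyshev and Markov give
$$\limsup_T\mathbb P(n_{a;T}\wedge n_{b;T}\ge\varepsilon T)\le\frac{C_\lambda}{\sum_{\ell=L}^{L'}\psi(x_\ell)}+\frac C\lambda .$$
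The series diverges by Lemma 4.3(1). Letting $L'\to\infty$ and then $\lambda\to\infty$ shows that the left side is zero.

Hence, in any limit from Proposition 5.2, exactly one $r_J(1)$ is positive. By monotonicity, $r(z)=ze_J$. The index $J$ is uniform by symmetry. The brackets show that $\xi=Be_J$, where $B=\sum_a\xi_a$ is a Brownian motion in the limit filtration. Since $J$ is measurable at every positive time, it is independent of $B$. ∎

## 6. Proofs for Section 4

### 6.1. Proof of Lemma 4.1

Let $q_k=\bar\Phi(\sqrt k(h+\Delta_a)-X_a(k))$. Condition on the stacks and the first $t-1$ rounds, and suppose $N_{a;t-1}=k$. The indices at round $t$ are then independent. Let $\pi$ be the conditional probability that all indices other than $\theta_{a;t}$ are at most $h$.

The event $\{\theta_t^*\le h\}$ has conditional probability $(1-q_k)\pi$, while $\{A_t=a\}$ has conditional probability at least $q_k\pi$. Therefore
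$$\mathbb P^\xi(\theta_t^*\le h,\ N_{a;t-1}=k)\le\frac{1-q_k}{q_k}\,\mathbb P^\xi(A_t=a,\ N_{a;t-1}=k).$$
For fixed $k$, the events on the right are disjoint in $t$. Sum over $t$ and over $k\in I$. ∎

### 6.2. Proof of Lemma 4.2

At most $T/4$ rounds pull an arm with $N_{a;t-1}\le T/(4K)$. In any other round with $\theta_t^*>y/\sqrt T$, the pulled arm satisfies $X_a(N_{a;t-1})+Z_{a;t}>2y'$, where $y'=y/(4\sqrt K)$.

By (4.1), outside an event of probability $C/y^2$, we have $X_a(k)\le y'$ for all $a$ and all $k\in[T/(4K),T]$. By Markov's inequality, outside an event of probability $4K\bar\Phi(y')\le C/y^2$, at most $T/4$ pairs $(a,t)$ have $Z_{a;t}>y'$. ∎

### 6.3. Proof of Lemma 4.3

(1) We have $\psi(y)=\int_1^\infty(x^2-1)e^{-x^2/2}\mathbf 1_{y\le x}\,dx$. Also, $\bar\Phi^-(\rho^\ell)\le x$ if and only if $\bar\Phi(x)\le\rho^\ell$. So the series equals
$$\int_1^\infty(x^2-1)e^{-x^2/2}\Big\lfloor\frac{\log\bar\Phi(x)}{\log\rho}\Big\rfloor dx ,$$
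which is finite exactly when $\mathcal I$ is.

(2) We use a classical truncation, as in [FKK66]. Let $n=2^j$ and
$$\beta_j=\frac M{\sqrt n}+\mathbb E\min\Big\{\sqrt n|\xi_1|,\frac{|\xi_1|^3}{\sqrt n}\Big\}.$$
The sum over $j$ of the minimum is at most $C\xi_1^2$, so $\sum_j\beta_j<\infty$. Let
$$\tilde\xi_i=-\xi_{a;i}\mathbf 1_{|\xi_{a;i}|\le\sqrt n},\qquad U(k)=\sum_{i<k}(\tilde\xi_i-\mathbb E\tilde\xi_i).$$
By enlarging $C$ and finitely many $\epsilon_j$, we may assume that $x\ge6$, $j\ge1$, $\beta_j\le1$ and $\operatorname{Var}\tilde\xi_1\in[1/2,1]$.

Outside an event of probability $2\beta_j$, none of the first $2n$ variables is truncated. Since $|\mathbb E\tilde\xi_1|\le\mathbb E|\xi_1|\mathbf 1_{|\xi_1|>\sqrt n}$, we then have
$$-X_a(k)\le U(k)/\sqrt k+2\beta_j\qquad\text{for }n\le k<2n .$$

Split this range into at most $\lceil x^2\rceil$ integer intervals $[k_1,k_2]$ with $k_2-k_1\le n/x^2$. Stop $U$ when it first exceeds $(x-2\beta_j)\sqrt{k_1}$ in such an interval. By Chebyshev's inequality, its remaining increment up to $k_2$ is at least $-\sqrt{2n}/x$ with conditional probability at least $1/2$. Using $\sqrt{k_1/k_2}\ge1-1/(2x^2)$, we get
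$$\mathbb P\Big(\max_{k_1\le k\le k_2}\frac{U(k)}{\sqrt k}>x-2\beta_j\Big)\le2\,\mathbb P\big(U(k_2)>x'\sqrt{k_2}\big),\qquad x'=x-2\beta_j-\frac2x\ge\frac x2 .$$

Let $g\sim\mathcal N(0,1)$. Since $\mathbb E|\tilde\xi_1-\mathbb E\tilde\xi_1|^3\le8\sqrt n\beta_j$ and $\operatorname{Var}U(k_2)\le k_2$, Lemma A.1 bounds the last probability by
$$\mathbb P(g>x')+\frac{C\beta_j}{x^3}\le\mathbb P\Big(g>x-\frac2x\Big)+2\beta_je^{-x^2/8}+\frac{C\beta_j}{x^3}\le\frac{Ce^{-x^2/2}}x+\frac{C\beta_j}{x^3}.$$
Summing over the intervals proves the claim with $\epsilon_j=C\beta_j$. ∎

### 6.4. Proof of Proposition 4.4

We may assume $2^J\le n<2^{J+1}$ with $J\ge0$. For $0\le\ell\le J$, let $H_\ell$ be the maximum of $\sqrt{k/n}-X_a(k)$ over $2^{J-\ell}\le k<2^{J-\ell+1}$. For $\ell\ge1$, let $y_\ell=\bar\Phi^-(2^{-\ell/2})$. On the $\ell$-th block we have $\sqrt{k/n}\le2^{(1-\ell)/2}$. Since $\psi$ is Lipschitz, Lemma 4.3(2) gives
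$$\mathbb P(H_\ell>y_\ell)\le C\psi(y_\ell)+C2^{-\ell/2}+\epsilon_{J-\ell}.$$

Given $\eta>0$, Lemma 4.3 provides an $L\ge1$, independent of $n$ and $\mu$, such that these bounds sum to at most $\eta$ over $L\le\ell\le J-L$. At most $2L$ blocks remain. By (4.1), there is $y=y(L,\eta)$ such that $H_\ell\le y$ on all of them with probability at least $1-\eta$. So, with probability at least $1-2\eta$,
$$\Sigma_a(n)\le\sum_{\ell=0}^J2^{J-\ell}\Big(2^{\ell/2}+\frac1{\bar\Phi(y)}\Big)\le n\Big(4+\frac2{\bar\Phi(y)}\Big).$$

Letting $j\to\infty$ in Lemma 4.3(2) and using Donsker's theorem gives
$$\mathbb P\Big(\sup_{1\le s\le2}\big(-W(s)/\sqrt s\big)>x\Big)\le C\psi(x).$$
By Brownian scaling and the Borel–Cantelli lemma, almost surely the integrand of $\Sigma_\infty$ is at most $2^{\ell/2}$ on $[2^{-\ell},2^{1-\ell}]$ for all large $\ell$. Hence $\Sigma_\infty<\infty$. ∎

## 7. Proofs for Section 5

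### 7.1. Proof of Lemma 5.1

(1) Suppose $\sqrt T\Delta_a\le D$. Fix $y>0$ and $\varepsilon\le(y+D)^{-2}$. Apply Lemma 4.1 with $h=y/\sqrt T$ and $I=\{k\le\varepsilon T\}$. Its right side is at most $\Sigma_a(\varepsilon T)$. By Lemma 4.2 and the conditional Markov inequality,
$$\mathbb P(N_{a;T}\le\varepsilon T)\le\frac C{y^2}+\mathbb E\min\Big\{1,\frac{2\Sigma_a(\varepsilon T)}T\Big\}.$$
By Proposition 4.4, the last term tends to zero as $\varepsilon\downarrow0$, uniformly in $T$. Then let $y\to\infty$.

(2) By the Dambis–Dubins–Schwarz theorem, $\xi_b=W_b(r_b)$ for Brownian motions $W_b$ on an extension of the probability space. Let
$$q_b(s)=\bar\Phi\big(y\sqrt s-W_b(s)/\sqrt s\big).$$
In the maximization that defines (2.1), $q_b(r_b)$ is the probability that the $b$-th index exceeds $y$. As in Lemma 4.1, the maximum is at most $y$ with probability at most $p_a/q_a(r_a)$. It exceeds $y$ and is attained at $b$ with probability at most $p_b\wedge q_b(r_b)$. Thus
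$$1\le \frac{p_a}{q_a(r_a)}+\sum_b\big(p_b\wedge q_b(r_b)\big).$$

Integrate over $z\in[0,1]$, using $dr_b=p_b\,dz$ and bounding the minimum by $p_b$ while $r_b\le1/(4m)$. This gives
$$1\le\int_0^{r_a(1)}\frac{ds}{q_a(s)}+\frac14+\sum_b\ \sup_{1/(4m)\le s\le1}q_b(s).$$
Given $\eta>0$, choose $y$ so that the last sum exceeds $1/4$ with probability at most $\eta$. By a union bound, $y$ can be chosen independently of the solution.

For $\varepsilon\le y^{-2}$, Brownian scaling shows that $\int_0^\varepsilon ds/q_a(s)$ is stochastically at most $\varepsilon\Sigma_\infty$. So
$$\mathbb P(r_a(1)\le\varepsilon)\le\eta+\mathbb P(\varepsilon\Sigma_\infty\ge1/2),$$
and Proposition 4.4 completes the proof. ∎

### 7.2. Proof of Proposition 5.2

**Step 1: tightness.** For $a\notin\mathcal A$, Theorem 2.1 and Kolmogorov's maximal inequality give
$$V_{a;T}(\mu)=G_{a;T}+o_{\mathbf P}(1),\qquad G_{a;T}=(n^*_{a;T})^{-1/2}\sum_{i\le n^*_{a;T}}\xi_{a;i}.$$
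The $G_{a;T}$ are independent and asymptotically standard normal. These arms receive $o_{\mathbf P}(T)$ pulls in total.

For $a\in\mathcal A$, the function $r_{a;T}$ is nondecreasing and within $1/T$ of a $1$-Lipschitz function. Also $\xi_{a;T}=W_{a;T}\circ r_{a;T}$, where $W_{a;T}(s)=T^{-1/2}\sum_{i\le sT}\xi_{a;i}$. Donsker's theorem now gives tightness and (1). The first two claims of (2) follow as well.

**Step 2: martingales.** Let $\mathscr F_t$ be generated by the first $t$ rounds and the entire stacks of the arms outside $\mathcal A$. Then $G_T$ is $\mathscr F_0$-measurable. For $a,b\in\mathcal A$, the processes
$$\xi_{a;T}\qquad\text{and}\qquad\xi_{a;T}\xi_{b;T}-\mathbf 1_{a=b}\,r_{a;T}$$
are martingales for $(\mathscr F_{\lfloor zT\rfloor})$.

The variables $\sup_{s\le1}W_{a;T}(s)^2$ are uniformly integrable. To see this, split the noise into a bounded centered part and a centered part of small variance, and apply Doob's $L^4$ and $L^2$ inequalities. So both martingale properties pass to the limit, which proves (2).

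**Step 3: the drift.** Suppose $\mathcal I<\infty$. Apply Lemma 5.1(1) at the horizons $\lfloor zT\rfloor$ for rational $z>0$. By monotonicity, almost surely $r_a(z)>0$ for all $z>0$.

Let $A'_t$ maximize $\theta_{a;t}$ over $a\in\mathcal A$. Then $A'_t=A_t$ except in $o_{\mathbf P}(T)$ rounds. Writing $N_b=N_{b;t-1}$, we have
$$\mathbb P(A'_t=a\mid\mathscr F_{t-1})=p_a\Big(\Big(\frac{N_b}T\Big)_{b\in\mathcal A},\ \Big(\frac{S_b(N_b)}{\sqrt T}-\sqrt T\Delta_b\frac{N_b}T\Big)_{b\in\mathcal A}\Big).$$
By Doob's inequality, $r_{a;T}(z)$ differs from $T^{-1}\sum_{t\le zT}\mathbb P(A'_t=a\mid\mathscr F_{t-1})$ by $o_{\mathbf P}(1)$, uniformly in $z$.

Pass to an almost surely convergent representation. Positivity of $r$, continuity of $p$ and bounded convergence give
$$r_a(z)=\int_0^zp_a(r,\xi-\delta r)\,ds .$$
By Lévy's characterization, the processes $B_a=\int p_a(r,\xi-\delta r)^{-1/2}d\xi_a$ form a Brownian motion. This proves (3). ∎

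### 7.3. Proof of Proposition 5.3

Let $x_*=(\mathbf 1/m,0)\in\mathsf E$.

**Step 1: coupling near $x_*$.** We find $t_0,\rho>0$ such that
$$d_{\rm TV}\big(P_{t_0}(x,\cdot),P_{t_0}(x',\cdot)\big)\le1/2\qquad\text{whenever }|x-x_*|\vee|x'-x_*|\le\rho.\tag{7.1}$$

For $b\ne a$,
$$\partial_{w_b}p_a(x_*)=-\sqrt m\,\mathbb E\big[\Phi'(\mathsf Z)\Phi(\mathsf Z)^{m-2}\big]<0 .$$
Since $\sum_ap_a=1$, it follows that $\partial_wp(x_*)=c\Pi$, where $c>0$ and $\Pi$ is the orthogonal projection onto $\mathbf 1^\perp$. Choose a compact ball $\mathsf B\subset\mathsf E$ around $x_*$, of radius $2\rho_0$, on which $\|\partial_wp-c\Pi\|\le c/40$. Constants below do not depend on $t_0\le1$.

Let $Y=(u,w)$ solve (2.3) from $x$. Let $Y'=(u',w')$ start from $x'$ and use the same Brownian motion, with an extra drift $v$ in its $w$-equation. Put
$$s=t_0-t,\quad D_u=u'-u,\quad D_w=w'-w,\quad Q=\frac{D_u}s,\quad\Gamma=cD_w+4Q,\quad\mathcal L=|Q|^2+|\Gamma|^2 .$$
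Then $|D_u|\le s\sqrt{\mathcal L}$ and $c|D_w|\le5\sqrt{\mathcal L}$. While both processes are in $\mathsf B$, and for $t_0$ small,
$$\dot D_u=c\Pi D_w+\mathcal R,\qquad|\mathcal R|\le C|D_u|+\frac{c}{40}|D_w|\le\frac14\sqrt{\mathcal L}.$$
Since $\Pi Q=Q$, this gives $\dot Q=(\Pi\Gamma-3Q+\mathcal R)/s$.

Choose
$$v=\frac{D_w}2-\frac1c\Big(4\dot Q+\frac{3\Gamma}s\Big).$$
Here $\dot Q=(p(Y')-p(Y)-D_u+Q)/s$, so $v$ is a locally Lipschitz function of $(t,Y,Y')$ for $t<t_0$. With this choice,
$$d\Gamma=-\frac{3\Gamma}s\,dt+c\big(\sqrt{p(Y')}-\sqrt{p(Y)}\big)\,dB .$$

Let $\tau$ be the first time that $\mathcal L\ge s^4$ or either process reaches the boundary of $\mathsf B$. Set $\tau=t_0$ if this does not happen before $t_0$. After $\tau$, set $v=0$.

Before $\tau$ we have $|v|\le C\sqrt{\mathcal L}/s\le Cs$. For $t_0$ small, Itô's formula bounds the drift of $\mathcal L$ by
$$\frac2s\Big(-3+\frac12+\frac14\Big)\mathcal L+C\mathcal L\le-\frac{4\mathcal L}s .$$
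So $\mathcal L/s^4$, stopped at $\tau$, is a nonnegative supermartingale on $[0,t_0)$. It reaches $1$ with probability at most $C|x-x'|^2/t_0^6$.

Before $\tau$, both processes have bounded coefficients. If they start within $\rho_0$ of $x_*$, Doob's inequality bounds the probability of stopping at the boundary of $\mathsf B$ by $Ct_0$. On $\{\tau=t_0\}$ we have $\mathcal L\to0$ as $t\uparrow t_0$, and hence $Y'(t_0)=Y(t_0)$.

Finally, $Y'$ solves (2.3) driven by $B+\int v/\sqrt{p(Y')}\,dt$. By Girsanov's theorem and Pinsker's inequality, the law of $Y'(t_0)$ is within $Ct_0^{3/2}$ of $P_{t_0}(x',\cdot)$ in total variation. The distance in (7.1) is therefore at most $Ct_0+C\rho^2/t_0^6$. Choose $t_0$ small, and then $\rho\le\rho_0$ small.

**Step 2: reaching $x_*$.** We find $t_1,\kappa_1>0$ such that
$$\mathbb P_x\big(|Y(t_1)-x_*|\le\rho\big)\ge\kappa_1\qquad\text{for all }x\in\mathsf K.\tag{7.2}$$
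As in the irreducibility proof of [Han26], we favor the arms one after another.

Let $\eta=\rho/7<1$ and $t_1=\log(1/\eta)$. Split $[0,t_1]$ into intervals $J_1,\dots,J_m$ of equal mass under $e^{t-t_1}dt$. Starting from $\mathsf K$, all $u_a(t)$ stay above some $c_0>0$ on $[0,t_1]$. By (2.1), there is $R$ such that $p_a(u,w)\ge1-\eta$ whenever $(u,w)\in\mathsf E$, $\min_bu_b\ge c_0$ and $|w-Re_a|\le1$.

Take a piecewise linear path $\gamma$ from $w(0)$ to $0$ that equals $Re_a$ on $J_a$, except at a set of times of total length at most $\eta$. We can bound $\gamma$ and $\dot\gamma$ uniformly over $x\in\mathsf K$. Let
$$\mathcal U=\Big\{\sup_{t\le t_1}|w(t)-\gamma(t)|<\eta\Big\}.$$
On $\mathcal U$, the identity
$$u(t_1)-\frac{\mathbf 1}m=e^{-t_1}\Big(u(0)-\frac{\mathbf 1}m\Big)+\sum_a\int_{J_a}e^{t-t_1}\big(p(Y(t))-e_a\big)\,dt$$
gives $|u(t_1)-\mathbf 1/m|\le6\eta$. Hence $|Y(t_1)-x_*|\le\rho$ on $\mathcal U$.

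It remains to bound $\mathbb P_x(\mathcal U)$ from below. Let $D=w-\gamma$, and let $\tau$ be the first time that $|D|=\eta$, capped at $t_1$. For $\zeta>0$, let $\mathbb Q$ be the Girsanov measure that gives $B$ the drift
$$\phi=\frac{\dot\gamma+w/2-\zeta D}{\sqrt{p(Y)}}\,\mathbf 1_{t\le\tau}.$$
This drift is bounded uniformly over $x\in\mathsf K$. Under $\mathbb Q$, we have $dD=-\zeta D\,dt+\sqrt{p(Y)}\,d\tilde B$ up to $\tau$, with $\tilde B$ a Brownian motion. The drift of $|D|^4$ is then at most
$$-4\zeta|D|^4+6|D|^2\le\frac9{4\zeta}.$$
So $\mathbb Q(\mathcal U^c)\le9t_1/(4\zeta\eta^4)$, which is at most $1/2$ for large $\zeta$. By the Cauchy–Schwarz inequality, $\mathbb P_x(\mathcal U)\ge\frac14\exp(-t_1\|\phi\|_\infty^2)$. This proves (7.2).

By the Markov property, (7.1) and (7.2) give the proposition with $t_{\mathsf K}=t_1+t_0$ and $\kappa=\kappa_1/2$. ∎

### 7.4. Proof of Lemma 5.4

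**Step 1: the probability of a trap.** Write $x=x_\ell$ and $\bar x=x+(2\lambda+2)/x\le2x$. For $s\ge1$, let
$$g(s)=\frac{W(s)-W(\lambda/x^2)}{\sqrt s},\qquad O=\int_1^2\mathbf 1_{g(s)\le-\bar x}\,ds .$$
We have $\operatorname{Var}g(s)\ge1-\lambda/x^2$ and $\bar x^2/(1-\lambda/x^2)\le x^2+C_\lambda$. Hence $\mathbb EO\ge x^{-1}e^{-x^2/2}/C_\lambda$.

For $1\le s\le t\le2$, the variance of $(g(s)+g(t))/2$ is at most $(1+\sqrt{s/t})/2\le1-(t-s)/8$. Therefore
$$\mathbb P\big(g(s)\vee g(t)\le-\bar x\big)\le x^{-1}\exp\big(-x^2/2-x^2(t-s)/16\big).$$
It follows that $\mathbb EO^2\le32x^{-3}e^{-x^2/2}$, and so
$$\mathbb P(O>0)\ge\frac{(\mathbb EO)^2}{\mathbb EO^2}\ge\frac{\psi(x)}{C_\lambda}.$$

Let $\tau$ be the first $s\ge1$ with $g(s)\le-\bar x$. Given the path up to $\tau\le2$, the event
$$\sup_{0\le v\le x^{-2}}\big(W(\tau+v)-W(\tau)\big)<1/x$$
has a fixed positive probability. On this event, for $s\in[\tau,\tau+x^{-2}]$,
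$$g(s)<-\bar x\Big(1-\frac1{2x^2}\Big)+\frac1x\le-\Big(x+\frac{2\lambda}x\Big).$$
Consider the set of paths for which the supremum of $g$ over some interval $[s,s+x^{-2}]$, $s\in[1,2]$, is below $-(x+2\lambda/x)$. This set is open in the uniform norm. Donsker's theorem thus gives $\liminf_T\pi_\ell\ge\psi(x_\ell)/C_\lambda$.

**Step 2: the variance.** Let $\mathscr H(n)$ be generated by all the $Z$'s, the stacks of the arms other than $a,b$, and $(S_a(i),S_b(i))_{i\le n}$. Then $c_\ell$ is $\mathscr H(k'_\ell)$-measurable, while $\mathcal T_{a,\ell}$ and $\mathcal T_{b,\ell}$ are independent of $\mathscr H(k'_\ell)$. Thus
$$\mathbb P\big(E_\ell\mid\mathscr H(k'_\ell)\big)=\pi_\ell,\qquad E_\ell\in\mathscr H(3k_\ell).$$
For $j<\ell$, the events $E_j$ and $E_\ell$ are therefore independent unless $k'_j<3k_\ell$. Call such a pair *close*. For a close pair, $25^{\ell-j}<3x_j^2$.

Take a close pair and let $n=\lfloor3k_\ell\rfloor$. If $E_j$ occurs, then for some $c\in\{a,b\}$,
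$$S_c(n)-S_c(k'_j)\le-\tfrac12x_j\sqrt{k_j}\qquad\text{or}\qquad\min_{n\le i\le3k_j}\big(S_c(i)-S_c(n)\big)\le-\tfrac12x_j\sqrt{k_j}.$$
Since $k_j\ge25k_\ell$, the first event has limiting probability at most $e^{-x_j^2}$. The second is independent of $E_\ell$. By Donsker's theorem and the reflection principle, its limiting probability is at most $e^{-x_j^2/24}$. So, for large $T$,
$$\mathbb P(E_j\cap E_\ell)\le3e^{-x_j^2}+3\pi_\ell\exp(-25^{\ell-j}/72).$$

For each $j$, at most $C\log x_j$ indices $\ell>j$ are close to it. So the first terms sum to at most $C\sum_j\psi(x_j)\le C_\lambda\sum_j\pi_j$. The second terms sum to at most $C\sum_\ell\pi_\ell$. Adding the diagonal terms proves the variance bound. ∎

### 7.5. Proof of Lemma 5.5

Drop the subscript $\ell$ from $x,k,d,k'$, and fix $c\in\{a,b\}$. Let $\mathcal G$ be the event that $|S_c(k')|\le\lambda\sqrt d$ and that every optimal arm $o\ne c$ satisfies
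$$\sup_{i\ge k'}\frac{|S_o(i)|}i\le\frac1{8\sqrt d},\qquad\sup_{i\ge kx^3}\frac{|S_o(i)|}i\le\frac1{4x\sqrt k}.\tag{7.3}$$
By (4.1), $\mathcal G$ fails with probability at most $C/\lambda+C/x$. It is independent of $\mathcal T_{c,\ell}$.

Let $\Omega_T$ be the event that $N_{o;T}\le k$ for every suboptimal arm $o$. By Theorem 2.1 for fixed gaps, $\mathbb P(\Omega_T)\to1$.

Condition on stacks in $\mathcal T_{c,\ell}\cap\mathcal G$. Then $X_c(i)\le-x-1/x$ for at least $\lfloor d\rfloor$ integers $i\in[k,3k]$. On $F_\ell\cap\{c_\ell=c\}\cap\Omega_T$, each such $i$ gives a round $t\le T$ with $A_t=c$, $N_{c;t-1}=i$ and
$$\theta_t^*\le(Z_{c;t}-x-1/x)/\sqrt i .$$
In these rounds the other arm $c'\in\{a,b\}$ has $N_{c';t-1}\ge k'$, because $c$ is lagging. Each such round belongs to one of four classes, whose sizes we bound in $\mathbb P^\xi$-expectation.

1. *$Z_{c;t}>x$.* The expected number of such rounds is at most $T\bar\Phi(x)=2^{-\ell}x^2d$.

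2. *$Z_{c;t}\le x/2$.* Then $\theta_t^*\le-1/(4\sqrt d)$. Apply Lemma 4.1 to arm $c'$ with $I=\{i\ge k'\}$. By (7.3) and $\Phi(-z)\le Cz^{-4}$, the expected number is at most
$$\frac1{\bar\Phi(0)}\sum_{i\ge\lambda d}\Phi\Big(-\frac18\sqrt{i/d}\Big)\le\frac{Cd}\lambda .$$

3. *$Z_{c;t}>x/2$ and $t\le Kkx^3$.* The expected number is at most $Kx^5\bar\Phi(x/2)\,d$.

4. *$Z_{c;t}\le x$ and $t>Kkx^3$.* Then $\theta_t^*\le-1/(2x\sqrt k)$. The most pulled arm $o$ has $N_{o;t-1}\ge t/K>kx^3>3k$. So $o$ is optimal and differs from $c$. By (7.3), $Z_{o;t}\le-\sqrt{t/(Kk)}/(4x)$. Using $\Phi(-z)\le Cz^{-12}$, the expected number of rounds in which some arm has such a draw is at most
$$C\sum_{t>Kkx^3}\Big(\frac{kx^2}t\Big)^6\le\frac{Cd}x .$$

By (B2), the four bounds total at most $Cd/\lambda$ once $\ell\ge L(\lambda)$. We also take $L(\lambda)$ so large that $x\ge\lambda$. Markov's inequality and the independence of $\mathcal G$ and $\mathcal T_{c,\ell}$ then give
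$$\mathbb P\big(F_\ell\cap\{c_\ell=c\}\big)\le C\pi_\ell/\lambda+1-\mathbb P(\Omega_T).$$
By Lemma 5.4, $\pi_\ell$ stays bounded away from zero as $T\to\infty$, so the last term is absorbed. Sum over $c\in\{a,b\}$. ∎

## 8. Remaining proofs

We prove Theorem 3.1.

(*Atomless marginals.*) Only $a\in\mathcal A$ needs proof. Let $m=|\mathcal A|$ and $f(u,w)=(w_a+\delta_au_a)/\sqrt{u_a}$. By (2.4), it suffices to show that $\nu_m^*(f=c)=0$ for every $c\in\mathbb R$.

For the stationary solution $Y$ of (2.3), the process $f(Y)$ is a continuous semimartingale with $d\langle f(Y)\rangle=(p_a(Y)/u_a)\,dt$. The occupation times formula gives
$$\int_0^1\mathbf 1_{f(Y)=c}\,d\langle f(Y)\rangle=0 .$$
Since $p_a>0$, the process spends zero Lebesgue time at level $c$. Taking expectations proves the claim.

(*Continuity.*) Theorem 2.4 and the continuous mapping theorem show that
$$\delta_T(\mu^{(T)})\to\delta\quad\Longrightarrow\quad V_T(\mu^{(T)})\rightsquigarrow\mathscr N_\delta.\tag{8.1}$$
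Let $\delta^j\to\delta$ in $\mathcal D$, and fix metrics for $\mathcal D$ and for weak convergence. For each $j$, apply (8.1) to the means $\mu_a=-\min\{\delta_a^j/\sqrt T,M\}$. This gives horizons $T_j\uparrow\infty$ and means $\mu^j$ such that $\delta_{T_j}(\mu^j)$ is within $1/j$ of $\delta^j$, and the law of $V_{T_j}(\mu^j)$ is within $1/j$ of $\mathscr N_{\delta^j}$. Applying (8.1) along $(T_j)$ gives $\mathscr N_{\delta^j}\to\mathscr N_\delta$.

(*Uniformity.*) We use the standard subsequence argument; see [ACG20]. If the claim failed, the error would stay bounded away from zero along some sequence $(T_j,\mu^j)$ with $T_j\to\infty$. By compactness, we may assume $\delta_{T_j}(\mu^j)\to\delta$. Both laws in the theorem then converge weakly to $\mathscr N_\delta$. Its marginals are atomless, so both convergences are uniform over rectangles. This is a contradiction. ∎

## Appendix A. Technical tools

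Apart from textbook results on martingales, weak convergence and stochastic calculus, we use only the nonuniform Berry–Esseen bound.

**Lemma A.1** ([Nag65]). *Let $U_1,\dots,U_k$ be i.i.d. with mean $0$, variance $v^2>0$ and finite third absolute moment, and let $g\sim\mathcal N(0,1)$. There is an absolute constant $C_0$ such that, for all $x\in\mathbb R$,*
$$\Big|\mathbb P\Big(\sum_{i\le k}U_i>xv\sqrt k\Big)-\mathbb P(g>x)\Big|\le\frac{C_0\,\mathbb E|U_1|^3}{v^3\sqrt k\,(1+|x|^3)} .$$

## References

- [ACG20] D. W. K. Andrews, X. Cheng and P. Guggenberger. Generic results for establishing the asymptotic size of confidence sets and tests. *J. Econometrics* 218, 2020.
- [AG17] S. Agrawal and N. Goyal. Near-optimal regret bounds for Thompson sampling. *J. ACM* 64(5), 2017.
- [ATW06] M. Arnaudon, A. Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. *Bull. Sci. Math.* 130, 2006.
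- [Erd42] P. Erdős. On the law of the iterated logarithm. *Ann. of Math.* 43, 1942.
- [FG22] L. Fan and P. W. Glynn. The typical behavior of bandit algorithms. arXiv:2210.05660.
- [FG25] L. Fan and P. W. Glynn. Diffusion approximations for Thompson sampling in the small gap regime. arXiv:2105.09232.
- [FKK66] N. Friedman, M. Katz and L. H. Koopmans. Convergence rates for the central limit theorem. *Proc. Natl. Acad. Sci. USA* 56, 1966.
- [GW12] A. Guillin and F.-Y. Wang. Degenerate Fokker–Planck equations: Bismut formula, gradient estimate and Harnack inequality. *J. Differential Equations* 253, 2012.
- [Han26] Q. Han. Thompson sampling: precise arm-pull dynamics and adaptive inference. arXiv:2601.21131, January 2026.
- [HHZ+21] V. Hadad, D. A. Hirshberg, R. Zhan, S. Wager and S. Athey. Confidence intervals for policy evaluation in adaptive experiments. *Proc. Natl. Acad. Sci. USA* 118(15), 2021.
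- [HPK25] B. Halder, S. Pan and K. Khamaru. Stable Thompson sampling: valid inference via variance inflation. arXiv:2505.23260.
- [KW24] X. Kuang and S. Wager. Weak signal asymptotics for sequentially randomized experiments. *Management Science* 70(10), 2024; arXiv:2101.09855.
- [Nag65] S. V. Nagaev. Some limit theorems for large deviations. *Theory Probab. Appl.* 10, 1965.
- [YZ26] S. Yan and H. Zhong. Optimism stabilizes Thompson sampling for adaptive inference. arXiv:2602.06014.
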